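\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hc}{hc}
\newcommand{\nc}{\newcommand}
\nc{\BZ}{{\mathbb Z}}\nc{\BN}{{\mathbb N}}\nc{\BC}{{\mathbb C}}
\nc{\BQ}{{\mathbb Q}}\nc{\BF}{{\mathbb F}}\nc{\Fq}{{\mathbb F}_q}
\nc{\CA}{{\mathcal A}}\nc{\CB}{{\mathcal B}}\nc{\CF}{{\mathcal F}}
\nc{\CG}{{\mathcal G}}\nc{\CH}{{\mathcal H}}\nc{\CI}{{\mathcal I}}
\nc{\CK}{{\mathcal K}}\nc{\CM}{{\mathcal M}}\nc{\CR}{{\mathcal R}}
\nc{\bv}{{\mathbf v}}\nc{\bd}{{\mathbf d}}\nc{\bi}{{\mathbf i}}
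\nc{\bj}{{\mathbf j}}\nc{\bk}{{\mathbf k}}\nc{\bm}{{\mathbf m}}
\nc{\bp}{{\mathbf p}}\nc{\bA}{{\mathbf A}}\nc{\bH}{{\mathbf H}}
\nc{\sw}{{\mathsf w}}\nc{\sW}{{\mathsf W}}\nc{\sfp}{{\mathsf p}}
\nc{\cG}{{\check G}}\nc{\cB}{{\check B}}\nc{\cX}{{\check X}}
\nc{\Char}{{\mathsf{CH}}}\nc{\oz}{{\mathbf 1}_0}

\begin{document}

\title{Twisted mirabolic character sheaves and cyclic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Frobenius trace function of every mirabolic character sheaf on $\GL(V)\times V$, for an arbitrary Kummer twist and an arbitrary finite field. These functions are obtained from an explicit orthogonal family of character sums by inverting a matrix of intersection cohomology polynomials of cyclic quivers. The untwisted case was treated by Finkelberg, Ginzburg and Travkin.
\end{abstract}

\maketitle

\section{Introduction}

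\subsection{}
Let $G=\GL_n=\GL(V)$ act on $X=G\times V$ by $h(g,v)=(hgh^{-1},hv)$. The mirabolic character sheaves of Finkelberg and Ginzburg~\cite{FG1,FG2} depend on a twist, which in characteristic zero corresponds to the parameter of the Cherednik algebra. Over $\Fq$ the twist is a multiplicative character $\chi$, and the trace functions satisfy
\begin{equation}\label{equiv}
f(hgh^{-1},hv)=\chi(\det h)f(g,v).
\end{equation}
For $\chi=1$, Finkelberg, Ginzburg and Travkin~\cite[Theorem~2 and 5.4]{FGT} computed the trace functions of the sheaves obtained from Lusztig's character sheaves by left and right induction. They conjectured that there are no other sheaves. Their formula involves Green's characters and Shoji's polynomials, whose geometric meaning was established by Achar and Henderson~\cite{AH}.

For $\chi\ne1$ induction is not enough: it produces nothing unless $\chi^n=1$. The stalks also cease to be of Tate type. Already for $n=2$ the trace functions count points on elliptic curves, see~\ref{sums}.

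In Theorem~\ref{main} we find the trace functions of \emph{all} Frobenius stable mirabolic character sheaves. There is no restriction on $n$, $q$, $\chi$ or the semisimple parameter, which need not be split. Consider the quiver whose vertices are the cuspidal representations $\rho$ of the groups $\GL_d(\Fq)$, with arrows $\rho\otimes\chi\to\rho$. It is a union of oriented cycles. The sheaves are indexed by pairs $a=(\bm,\eta)$, where $\bm$ is a nilpotent representation of this quiver and $\eta$ assigns a partition to each cycle. To every $a$ we attach a character sum $\Delta_a$, built from Green's cuspidal characters. The $\Delta_a$ form an orthogonal basis of the functions satisfying~\eqref{equiv}, and the trace functions $t_b$ solve the unitriangular system
$$\Delta_a=\sum_bP_{ab}(\sqrt q)\,t_b .$$
Here the $P_{ab}$ are the stalk polynomials of intersection cohomology sheaves on the space of all representations of the quiver. For sheaves with nilpotent support they are Kazhdan--Lusztig polynomials of affine type $A$. In general they are given by a finite recursion, see~\ref{poly}. Thus the character sheaves form a dual canonical basis. As a by-product, for $\chi=1$ we obtain the conjecture of~\cite{FGT} (Corollary~\ref{conj}). The analogous classification for the exotic symmetric space is due to Shoji and Sorlin~\cite{SS}.

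The proof compares two bimodules over Hecke algebras. One consists of functionals on functions of matrices (section~\ref{Quiv}). The other is the mirabolic bimodule of~\cite{T}, taken with cuspidal coefficients (section~\ref{Bim}). We show that they are isomorphic, compatibly with duality and with inner products, and then pass to traces. The formalism of section~\ref{Germs} allows us to treat nonsplit parameters.

Several ideas come from earlier work. That $G\times V$ is dual to a space of matrices is an instance of relative Langlands duality~\cite{BZSV}. Our isomorphism of bimodules is a numerical counterpart, with coefficients, of the Koszul duality proposed in~\cite{FGT2}; see also~\cite{BFT}. We use no results of these papers. Composing the horocycle transform with the long intertwiner is an idea of~\cite{BFO}, applied to mirabolic $D$-modules in~\cite{FG2}. Recognizing a canonical basis by integrality, self-duality and norm goes back to Kashiwara and Lusztig~\cite[Chapter~14]{L4}. Finally, cyclic quivers govern multiplicities for double affine Hecke algebras, by Vasserot~\cite{V}.

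\section{Germs of trace functions}\label{Germs}

\subsection{Notations}
We identify $\overline\BQ_l$ with $\BC$. Fix a nontrivial additive character $\psi$ and a multiplicative character $\chi$ of $\Fq$, and extend them to $\BF_{q^r}$ by trace and norm. The same letters denote the corresponding rank one sheaves. We write $\chi(g)$ for $\chi(\det g)$.

A \emph{germ} on an $\Fq$-variety $Y$ is a sequence of functions $f_r:Y(\BF_{q^r})\to\BC$, given for all positive $r\equiv1\pmod N$, for some $N$. Two sequences are identified if they agree after $N$ is replaced by a multiple. Note that $f_1$ is well defined. All our constructions with finite groups are made over the fields $\BF_{q^r}$ simultaneously, and so produce germs. We suppress $r$ in formulas; thus $\bv=\sqrt q$ stands for the germ $(q^{r/2})$. We set $\|f\|^2=\sum_y|f(y)|^2$. Limits are taken as $r\to\infty$.

\subsection{Weights}
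Let $\CK(Y)$ be the group of germs of trace functions of mixed complexes. It is a module over $\CA=\CK(\mathrm{pt})=\CA_0[\bv^{\pm1}]$, where $\CA_0$ is spanned by the germs $(\alpha^r)$ of Frobenius eigenvalues of weight $0$. A root of unity gives a constant germ. If $\Gamma$ is a complement to $\mu_\infty$ in the group of such $\alpha$, then $\CA_0=\BZ[\mu_\infty][\Gamma]$, by independence of characters. So $\CA$ is a domain stable under complex conjugation. A nonzero element of $\CA_0$ is bounded and does not tend to $0$. Inverting all $\bv^j-1$, $j\ge1$, we get $\CA'$ and $\CK'(Y)$; their elements are still germs.

Call a germ \emph{simple} if it comes from a geometrically simple perverse sheaf, pure of weight $0$. For simple $f,f'$ we have $\|f\|\to1$, and $\langle f,f'\rangle\to0$ unless the two sheaves are geometrically isomorphic. This is a standard consequence of Deligne's estimates, cf.~\cite[Chapter~1]{K}. A simple perverse sheaf which is not geometrically simple is induced from a field extension~\cite[5.3.9]{BBD}, so its germ is zero.

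Hence simple germs, one for each geometric isomorphism class, form an $\CA$-basis of $\CK(Y)$. Those occurring in $f\in\CK'(Y)$ are called its \emph{constituents}. Let $f\mapsto\bar f$ be the $\CA_0$-linear involution which fixes the simple germs and inverts $\bv$. A bar will never mean complex conjugation.

\begin{lem}\label{weights}
a) The bar commutes with external products, with twisting by pullbacks of $\chi$ and $\psi$, and with the unitary Fourier transform. It commutes with $\pi_!$ for projective $\pi$, and with $\bv^{-d}\pi^*$ for $\pi$ smooth of relative dimension $d$.

b) If $f\in\CK(Y)$, $\bar f=f$ and $\|f\|\to1$, then $f$ is simple.

c) Let a connected group $K$ act on $Y$, and let $\kappa$ be a multiplicative rank one sheaf on $K$. If $f\in\CK'(Y)$ satisfies $f(ky)=\kappa(k)f(y)$, then all its constituents are $(K,\kappa)$-equivariant.
\end{lem}

\begin{proof}
a) For $\pi_!$ use purity and the relative hard Lefschetz theorem~\cite{BBD}. The other operations preserve pure perverse sheaves of weight $0$.

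b) The coefficients $c_i$ of $f$ contain no positive powers of $\bv$, since $\|f\|$ is bounded. So they lie in $\CA_0$, and $\sum|c_i|^2=1$. Writing $c_i=\sum_\gamma c_{i\gamma}\gamma$, we get $\sum|c_{i\gamma}|^2=1$. The $c_{i\gamma}$ are cyclotomic integers, and the identity holds for all their conjugates. By Kronecker's theorem one of them is a root of unity and the others vanish.

c) Both $\mathrm{act}^*$ and $\kappa\boxtimes-$ take distinct simple sheaves to distinct simple sheaves, up to shift. So for a constituent $\CF$ we have $\mathrm{act}^*\CF\simeq\kappa\boxtimes\CF'$ for some $\CF'$. Now restrict to $1\times Y$.
\end{proof}

By a), the bar also commutes with normalized descent along a locally trivial torsor.

\subsection{Blocks}
Let $H$ be a product of general linear groups, with flag variety $\CB$ and Weyl group $W$. For a Kummer sheaf $\theta$ on the Cartan torus, let $\CI_\theta$ be the complex on $H$ induced from $\theta$. We use the following result of Green and Lusztig~\cite{Gr,L1,L2}, as does~\cite[5.4]{FGT}. The irreducible representations of $H(\Fq)$ fall into series indexed by the Frobenius stable orbits $W\theta$. Multiplied by $\bv^{-\dim H}$, the characters in a series are the simple germs of the Frobenius stable summands of $\CI_\theta$. Their degrees are units of $\CA'$. We call these series \emph{blocks}.

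Let $\Theta$ be the set of cuspidal representations of all the groups $\GL_d(\Fq)$, and put $\deg\rho=d$. A block of $\GL_n$ is given by its cuspidal support, a function $\bd:\Theta\to\BN$ with $|\bd|:=\sum\bd_\rho\deg\rho=n$. A cuspidal representation forms a block by itself, and its $\theta$ has trivial stabilizer in $W$.

Let $H$ act on $Y$. We say that a function on $Y$ lies in a block if the representation it generates does. We write $(A*C)(y)=\sum_hA(h)C(hy)$, and similarly for complexes. Then $\CI_\theta*C=\pr_!\widetilde C$, where $\widetilde C$ is the complex on $\CB\times Y$ whose fibre over $B'\in\CB$ is the $!$-average of $C$ with respect to $(B',\theta)$. We will often use an evident remark:

\smallskip
(V) \emph{A complex which is equivariant for a connected group with respect to two nonisomorphic multiplicative sheaves is zero.}

\begin{lem}\label{blocks}
Let $f\in\CK'(Y)$ lie in the block $\theta$. Then every constituent of $f$ lies in this block, and occurs in $\CI_\theta*C$ for some constituent $C$ of $f$.
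\end{lem}

\begin{proof}
The projector to the block is an $\CA'$-combination of convolutions with summands of $\CI_\theta$. This gives the second claim. The perverse constituents $M$ of $\widetilde C$ inherit its equivariance under the group scheme of Borel subgroups. Two Borel subgroups share a maximal torus, so (V) gives $\CI_{\theta'}*\pr_!M=0$ for $\theta'\notin W\theta$. By the decomposition theorem, a constituent of $\CI_\theta*C$ is a shifted summand of some $\pr_!M$. Hence the projectors to all other blocks kill its trace functions.
\end{proof}

\subsection{Cuspidal blocks}
Let $\varrho$ be a cuspidal representation of a product $L$ of general linear groups. Let $U_L$ be the upper unitriangular subgroup and $\nu=\dim U_L$. Choose a unit Whittaker vector $\sw$ and an orthonormal basis $(y_i)$ of $\varrho$. Let $\sigma$ be either $\varrho\boxtimes\varrho^*$ or $\varrho\boxtimes(\varrho\chi)^*$, and consider the vectors
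$$z_1=\sum y_i\otimes y_i^*,\qquad z_2=\sw\otimes\sw^*.$$

\begin{lem}\label{contr}
Let $L\times L$ act on $Y$, and let $\Lambda$ run through the germs of equivariant maps from $\sigma$ to functions on $Y$. Then $\Lambda(z_1)\in\CK(Y)$ iff $\Lambda(z_2)\in\CK(Y)$. The correspondence $\bv^{-\nu}\Lambda(z_1)\leftrightarrow\Lambda(z_2)$ commutes with the bar.
\end{lem}

\begin{proof}
Let $K_1\subset L\times L$ be the diagonal, and $K_2=U_L\times U_L$. The vector $z_i$ spans the eigenspace of $K_i$ for a certain character $\kappa_i$. By Lemmas~\ref{weights}c) and~\ref{blocks}, the set $\CK_i$ of germs $\Lambda(z_i)$ lying in $\CK(Y)$ is spanned by simple germs.

The operator $\alpha=\bv^{-\nu}\sum_{u\in U_L\times1}\psi(u)^{-1}u$ takes $\bv^{-\nu}z_1$ to $z_2$, and maps $\CK_1$ to $\CK_2$. It becomes bijective over $\CA'$, because $z_1$ is $\dim\varrho$ times the $(K_1,\kappa_1)$-average of $z_2$. Moreover $\|\alpha f\|/\|f\|\to1$, since $q^{-\nu}\dim\varrho\to1$. So it suffices to show that $\alpha$ takes the sheaves of $\CK_1$ to geometrically simple perverse sheaves, up to shift. For this we may extend the base field.

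Let $B\subset L\times L$ be the Borel subgroup opposite to $K_2$. Choose the character $\theta$ of $B$, in the Weyl group orbit defined by $\sigma$, so that it agrees with $\kappa_1$ on $K_1\cap B$. For a simple pure $(B,\theta)$-equivariant perverse sheaf $M$ on $Y$, let $A_i(M)$ be its $\kappa_i$-average over $K_i/(K_i\cap B)$. For $i=1$ this orbit is closed in the flag variety. For $i=2$ it is the big cell, and $\kappa_2$ extends cleanly by (V), as in~\cite{BBM}. So in both cases $A_i(M)$ is, up to shift, a projective direct image of a pure perverse sheaf.

Over any finite field where $\theta$ and $M$ are defined, the trace function of $M$ generates the principal series of $\theta$, which is irreducible. Its translates by distinct cosets of $B$ are therefore orthogonal, and
$$\|A_i(M)\|^2=|K_i/(K_i\cap B)|\cdot\|M\|^2.$$
Applying Lemma~\ref{weights}b) over all these fields, we see that the pure complex $A_i(M)$ is geometrically simple up to shift.

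Now apply Lemma~\ref{blocks} to the first factor $L$. A sheaf of $\CK_1$ occurs in some $\CI*C$, with $C$ equivariant under $(K_1,\kappa_1)$. Since $K_1$ is transitive on the flag variety of that factor, $\CI*C=A_1(C')$ for a $(B,\theta)$-equivariant complex $C'$. So our sheaf is some $A_1(M)$. Finally, $\alpha A_1(M)\simeq A_2(M)$ up to shift. Indeed, the $(U_L\times1,\psi)$-average of the rank one sheaf on the closed orbit is $(K_2,\kappa_2)$-equivariant. By (V) it is supported on the big cell, and there it has rank one.
\end{proof}

\section{Cyclic quivers}\label{Quiv}

\subsection{Rook placements}
Let the upper triangular group $B_b$ act on $\Mat_{b\times a}$ on the left, and the lower triangular group $B_a^-$ on the right. The orbits $O_w$ are indexed by partial permutation matrices $w$, that is, by rook placements (cf.~\cite{So}). The dimension $\ell(w)$ of $O_w$ is the number of cells which contain a rook or lie directly above or to the left of one. We have $|O_w|=q^{\ell(w)}(1-q^{-1})^{\rk w}$.

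Let $\CR_{b,a}\subset\CK(\Mat_{b\times a})$ consist of the invariant germs. It is stable under the bar. The Hecke algebra $\CH_b$, with relations $(H_j-\bv)(H_j+\bv^{-1})=0$, acts by
$$H_jf(x)=\bv^{-1}\sum_{g\in B_b\backslash B_bs_jB_b}f(gx).$$
Similarly $\CH_a$ acts on the right, using $B_a^-$. The $H_j$ are self-adjoint. By Lemma~\ref{weights}a), $H_j+\bv^{-1}$ commutes with the bar; that is, $\bar H_j=H_j^{-1}$.

We give the dual module $\CR^*_{b,a}$ the dual bar and the dual inner product. We let $H_j$ act on it, on either side, by the transpose of $-H_j^{-1}$. Put $\epsilon_w(f)=(-\bv)^{\ell(w)}f(w)$. These functionals form an orthogonal basis, and
\begin{equation}\label{epsnorm}
\|\epsilon_w\|^2=(1-q^{-1})^{-\rk w}.
\end{equation}
Furthermore,
\begin{equation}\label{action}
H_j\epsilon_w=\begin{cases}
-\bv^{-1}\epsilon_w&\text{if rows $j$ and $j+1$ are empty,}\\
\epsilon_{s_jw}&\text{if row $j+1$ has a rook, and row $j$}\\
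&\text{is empty or has its rook further left.}
\end{cases}
\end{equation}
Indeed, in the second case $\ell(s_jw)=\ell(w)-1$ and $(H_jf)(s_jw)=\bv f(w)$. The right action is given by the transposed rule. Together with the quadratic relation, these rules determine the bimodule.

\subsection{Generators}
Let $p=\min(a,b)$, $0\le k\le p$, and $S\subset\{1,\dots,p-k\}$. Let $w_{k,S}$ have the identity matrix $1_k$ in its lower right corner, and further rooks at $(j,j)$ for $j\in S$.

\begin{lem}\label{gen}
The elements $\mu_k=\sum_S\bv^{-|S|}\epsilon_{w_{k,S}}$, $0\le k\le p$, are bar invariant and generate the bimodule $\CR^*_{b,a}$.
\end{lem}

\begin{proof}
By~\eqref{action}, any $\epsilon_w$ generates the span of the placements of the same rank. Generation follows by descending induction on $k$.

For $f\in\CR_{b,a}$ put $f'(x)=f(x\oplus1_k)$, and let $D=\ell(w_{k,\emptyset})=ab-(a-k)(b-k)$. On the open set where the lower right $k\times k$ block lies in $B_kB_k^-$, the function $f$ is the pullback of $f'$ under the Schur complement. This map is smooth of relative dimension $D$, so $f\mapsto\bv^Df'$ commutes with the bar. The linear form $\tr x=\sum x_{jj}$ lies in the open orbit of the dual space. Taking the Fourier transform and its generic value, we see that
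$$f\mapsto(-\bv)^D\Sigma(f'),\qquad\Sigma(f'):=\sum_xf'(x)\psi(\tr x),$$
is a bar invariant functional. We claim that it equals $\mu_k$.

If the last row of $x$ is nonzero but contributes $0$ to the trace, we can change the trace by adding multiples of it to other rows. Such terms cancel, and likewise for the last column. So we may assume that $x$ is square, of size $j$. The terms with $x_{jj}=0$ then give $\Sigma(f'(\cdot\oplus0))$. Passing to the Schur complement, the terms with $x_{jj}=t\ne0$ give $\Sigma(f'(\cdot\oplus1))$ times
$$\sum_{t\ne0}\ \sum_{\beta,\gamma\in\Fq^{j-1}}\psi(t+\gamma\cdot\beta/t)=-q^{j-1}.$$
Hence $\Sigma(f')=\sum_Sf(w_{k,S})\prod_{j\in S}(-q^{j-1})$. The claim follows, since $\ell(w_{k,S})=D+\sum_{j\in S}(2j-1)$.
\end{proof}

In particular, the bar on $\CR_{b,a}$ is defined over $\BZ[\bv^{\pm1}]$ and does not depend on $q$.

\subsection{Strata}\label{strata}
Consider the cyclic quiver with vertices $i\in\BZ/e$, $e\ge1$, and arrows $i\to i-1$. For a dimension vector $\bd$ put
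$$\cX=\prod\Mat_{\bd_{i-1}\times\bd_i},\qquad\cG=\prod\GL_{\bd_i}.$$
Let $\cB\subset\cG$ be the upper triangular subgroup. We view $x\in\cX$ as an operator of degree $-1$ on a graded space, so that $\cG$ acts by left and right multiplication and by conjugation.

Each $x$ is the direct sum of a nilpotent part and an invertible part. The first is described by a multisegment $\bm$, the list of its Jordan chains. The second has dimension $(m,\dots,m)$ and is described by its monodromy around the cycle, a conjugacy class in $\GL_m$. Let $\CM_\bd$ be the set of pairs $a=(\bm,\eta)$, where $\eta$ is a partition of $m$ and $\dim\bm+(m,\dots,m)=\bd$. Let $Z_a$ be the locus of those $x$ whose nilpotent part is $\bm$. Define $\phi_a$ to be zero outside $Z_a$, and on $Z_a$ put
$$\phi_a(x)=(-\bv)^{-\dim Z_a}\,S_\eta(\text{monodromy of }x).$$
Here $S_\eta$ is the unipotent character of $\GL_m$, labelled so that $S_{(m)}=1$. On $Z_a$ this is a simple germ. The $\phi_a$ are orthogonal, and $\|\phi_a\|^2=|Z_a|q^{-\dim Z_a}\to1$. Let $\bH$ be their $\CA'$-span, and $(\phi_a^*)$ the dual basis of $\bH^*$.

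We single out a point $w_a\in Z_a$. Order the Jordan basis of $\bm$ by increasing height, the kernel having height $1$. Break ties by increasing length of the chain, and then by a fixed numbering of the chains. Put the invertible part last, with all its arrows equal to $1_m$. We obtain a tuple $w_a$ of order preserving partial permutations.

Let $P$ be the stabilizer of the flag $K_j=\ker w_a^j$, and let $Z_a^0$ be the set of $x$ with $\ker x^j=K_j$ for all $j$. Then $Z_a=\cG\times^PZ_a^0$, and $Z_a^0$ is open in the vector space $\{x:xK_j\subset K_{j-1}\}$. We have
\begin{equation}\label{length}
\ell(w_a)=\dim Z_a .
\end{equation}
Indeed, $\ell(w_a)$ is the sum of $(\text{row})+(\text{column}-1)$ over the rooks. Take the $k$ columns of height $j>1$ at the vertex $i$. In the $t$-th of them the two terms are $\dim(K_{j-1})_{i-1}-(k-t)$ and $\dim(K_{j-1})_i+(t-1)$. For the invertible part they are $\bd_{i-1}-(m-t)$ and $\bd_i-m+(t-1)$. The total is $\dim Z_a^0+\dim\cG/P$.

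\subsection{The horocycle transform}\label{horo}
Put $\CR=\bigotimes\CR_{\bd_{i-1},\bd_i}$. This is a bimodule over $\CH=\bigotimes\CH_{\bd_i}$. In this subsection we extend scalars to $\CA'$, and $\nu=\dim\cG/\cB$. On any $\CH$-bimodule let
$$\Omega f=\sum_yH_yfH_{y^{-1}},$$
the sum over the Weyl group of $\cG$. For a conjugation invariant $\phi$, let $\Psi\phi$ be the element of $\CR$ with the same right $\cB$-average as $\phi$. Its existence and uniqueness are shown in the proof below.

Embed $\CH_m$ into $\CH$ using the last $m$ indices at one vertex. Let $p_\eta\in\CH_m$ be a primitive idempotent of type transposed to $\eta$; thus $H_jp_{(m)}=-\bv^{-1}p_{(m)}$.

\begin{prop}\label{quiver}
a) $\phi_a^*=(p_\eta\epsilon_{w_a})\circ\Psi$.

b) $\bH$ is stable under the bar, and $\Psi:\bH\to\CR$ commutes with it.

c) For $\xi\in\CR^*$ we have $\|\xi\circ\Psi\|^2=q^\nu|\cG/\cB|^{-1}\langle\Omega\xi,\xi\rangle$ in $\bH^*$.
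\end{prop}

\begin{proof}
Let $\CR^+$ be the bimodule of $\cB$-biinvariant germs, and $w_0$ the longest element. The map $f\mapsto f^\circ$, $f^\circ(x)=f(xw_0)$, is an isometry $\CR\to\CR^+$ commuting with the bar. Right $\cB$-averaging $j:\CR\to\CR^+$ is given by $jf=\bv^{-\nu}f^\circ H_{w_0}$. It is an isomorphism of bimodules. So $\Psi=j^{-1}\hc$, where $\hc$ is the right $\cB$-average of conjugation invariant functions.

a) Let $\sfp$ be a primitive idempotent of type $\eta$ in the algebra of $B_m$-biinvariant measures on $\GL_m$. By~\eqref{length},
$$\phi_a^*(\phi)=(-\bv)^{\ell(w_a)}\sum_g\sfp(g)\phi(gw_a).$$
This sum does not change if $gw_a$ is replaced by $gw_ab$ and we average over $b\in\cB$. Indeed, $gw_ab\in Z_a^0$, and its monodromy differs from $g$ by upper triangular factors. In the averaged sum we may replace $\phi$ by $\Psi\phi$. Since $w_a$ preserves order and its kernel is an initial segment, $w_a\cB\subset\cB w_a$. Now $\Psi\phi$ is left $\cB$-invariant and $\sfp$ is biinvariant, so the average over $b$ can be dropped again. We obtain $\epsilon_{w_a}$ composed with the Hecke operator of $\sfp$. Under $H_j\mapsto-H_j^{-1}$ the type $\eta$ is transposed, which gives a).

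b) For $f\in\CR^+$ put $\ch f(x)=\sum_{g\in\cG/\cB}f(g^{-1}xg)$. We claim that $\ch\CR^+=\bH$.

Take $f$ supported on $Z_a^0$ and given, on the lower right $m\times m$ blocks, by $\sfp$ at one arrow and by the indicator of $B_m$ at the others. Then $\ch f$ is a unit multiple of $\phi_a$. Conversely, the right translates of any $\phi=\ch f$ span a sum of unipotent representations of $\cG$. On $Z_a^0$ the function $\phi$ is right invariant under the unipotent radical of $P$. So the class function $g\mapsto\phi(w_ag)$ on $\GL_m$ is a matrix coefficient of a Jacquet module of such a representation. It is therefore a combination of the $S_\eta$, and the claim follows.

The operator $\bv^{-\nu}\ch$ commutes with the bar, so $\bH$ is stable. The Bruhat decomposition gives $\hc\circ\ch=\Omega$. Let $\bar\Omega f=\sum\bar H_yf\bar H_{y^{-1}}$. Since $\bar H_y=H_{w_0}^{-1}H_{w_0y}$ and $\Omega f$ commutes with $\CH$, we have
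\begin{equation}\label{casimir}
\bar\Omega f=(\Omega f)H_{w_0}^{-2}.
\end{equation}
Hence the map $f\mapsto(\Psi(\bv^{-\nu}\ch f))^\circ=(\Omega f)H_{w_0}^{-1}$ commutes with the bar.

c) The adjoint of $\hc$ is $|\cG/\cB|^{-1}\ch$, and $j^*j$ is right multiplication by $q^{-\nu}H_{w_0}^2$. By~\eqref{casimir}, $\Psi\Psi^*=q^\nu|\cG/\cB|^{-1}\bar\Omega$. The transpose of $\bar\Omega$ is the operator $\Omega$ of $\CR^*$.
\end{proof}

\subsection{The polynomials $P_{ab}$}\label{poly}
Write $\bar\phi_b=\sum r_{ab}\phi_a$. Lemma~\ref{gen} and the proof above compute the $r_{ab}$ by linear algebra over $\BQ(\bv)$, independently of $q$. Restriction to $Z_a$ shows that $r_{ab}\in\CA$. Hence $r_{ab}\in\BZ[\bv^{\pm1}]$. Also $r_{bb}=1$, and for $a\ne b$ we have $r_{ab}=0$ unless $Z_a\subset\overline{Z_b}\setminus Z_b$. The Kazhdan--Lusztig recursion now produces a unique bar invariant element
$$C_b=\sum_aP_{ab}\phi_a,\qquad P_{bb}=1,\quad P_{ab}\in\bv^{-1}\BZ[\bv^{-1}]\ \text{ for }a\ne b.$$
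The matrix $(P_{ab})$ is triangular in the same sense. By Lemma~\ref{weights}b), $C_b$ is simple. So it is the germ of the intermediate extension of the sheaf $\phi_b$ on $Z_b$. If $Z_b$ is a nilpotent orbit, then $(-\bv)^{\dim Z_b-\dim Z_a}P_{ab}$ is a Kazhdan--Lusztig polynomial of an affine symmetric group, evaluated at $\bv^2$~\cite[\S11]{L3}.

\section{The mirabolic bimodule with cuspidal coefficients}\label{Bim}

\subsection{Recollections}
For each $\rho\in\Theta$ fix a unitary model and a unit Whittaker vector $\sw_\rho$. Put $\bv_\rho=\bv^{\deg\rho}$ and $\Pi_n=\prod_{i=1}^n(q^i-1)$.

A word $\bi=(\rho_1,\dots,\rho_t)$ of total degree $n$ defines a block upper triangular subgroup $P_\bi\subset G$ and its representation $\varrho_\bi=\bigotimes\rho_j$. Let $I(\bi)=\rho_1\times\dots\times\rho_t$ be the space of $f:G\to\varrho_\bi$ with $f(gp)=p^{-1}f(g)$, normed by summing over $G/P_\bi$. For $y\in\varrho_\bi$ let $\delta_y\in I(\bi)$ be supported on $P_\bi$, with $\delta_y(1)=y$. We write $\delta_\bi$ when $y=\bigotimes\sw_{\rho_j}$.

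The operator exchanging the letters $j$ and $j+1$, of degrees $d$ and $d'$, is
$$T_jf(g)=\bv^{-dd'}\sum_u\mathrm{flip}\,f(gu\dot s_j).$$
Here $\dot s_j$ is the block permutation matrix, and $u$ runs through the upper unipotent group of the two blocks. The following facts are standard~\cite{HL,JS}. The $T_j$ satisfy the braid relations, and $T_j^*=T_j$. If the two letters differ, then $T_j^2=1$. If both equal $\rho$, then $H=\rho(-1)T_j$ satisfies $(H-\bv_\rho)(H+\bv_\rho^{-1})=0$, where $\rho(-1)=\pm1$.

Exchanges of distinct letters thus identify all the $I(\bi)$ of content $\bd$ with one representation $I(\bd)$. We have
$$\End_GI(\bd)=\bigotimes_\rho\CH_{\bd_\rho}(\bv_\rho),\qquad\dim I(\bd)=\Pi_n\prod_\rho(\bv_\rho^2-1)^{-\bd_\rho},$$
and $\tr(H_yH_{y'}^*)=\delta_{yy'}\dim I(\bd)$. We fix a total order on $\Theta$, so that each $\bd$ has a preferred word, the increasing one.

\subsection{Derivatives}\label{deriv}
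For unitary representations $\pi,\pi'$ of $G$, let $E(\pi,\pi')$ be the space of maps $F:V\to\Hom(\pi,\pi')$ with $F(gv)=gF(v)g^{-1}$. Put $\|F\|^2=\sum_v\tr F(v)F(v)^*$. Let $\oz\in E(\pi,\pi)$ be the identity at $v=0$ and zero elsewhere.

For $0\le s\le n$ let $U_s$ be the group of upper unitriangular matrices with lower right block $1_{n-s}$. Put $\psi(u)=\psi(u_{12}+\dots+u_{s-1,s})$. The $\psi$-eigenspace $\pi^{(s)}$ of $U_s$ is a representation of $\GL_{n-s}$; let $D\pi=\bigoplus_s\pi^{(s)}$. By~\cite[\S13]{Z}, every representation $\tau$ of the stabilizer of $e_1\in V$ is canonically the sum over $s\ge1$ of the representations induced from $\tau^{(s)}\otimes\psi$. Let $F_0=F(0)$, and $F_s=F(e_1)|_{\pi^{(s)}}$ for $s\ge1$. It follows that
\begin{equation}\label{BZ}
E(\pi,\pi')=\bigoplus_s\Hom_{\GL_{n-s}}(\pi^{(s)},\pi'^{(s)}),\quad
\|F\|^2=\sum_s\frac{\Pi_n}{\Pi_{n-s}}\tr F_sF_s^*.
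\end{equation}
If $F$ has a single component $F_s$ with $s\ge1$, extended by zero on the orthogonal complement, then
\begin{equation}\label{unfold}
F(v)=\sum_{h\in G/\GL_{n-s}U_s,\ he_1=v}hF_sh^{-1}.
\end{equation}

We need the Leibniz rule in an explicit form. Let $\pi_i$ be a representation of $\GL_{n_i}$, and $s=s_1+s_2$. Let $\varpi$ be the permutation matrix which rearranges consecutive groups of basis vectors of sizes $(s_1,n_1-s_1,s_2,n_2-s_2)$ into the order $(s_2,s_1,n_1-s_1,n_2-s_2)$. Then the maps
\begin{equation}\label{leib}
f\mapsto\bigl(g\mapsto\bv^{n_1s_2}f(g\varpi)\bigr),\qquad g\in\GL_{n-s},
\end{equation}
give a unitary isomorphism $D(\pi_1\times\pi_2)\simeq D\pi_1\times D\pi_2$, which is visibly associative.

To see this, view $f$ as a section of a bundle on the Grassmannian of $n_1$-dimensional subspaces $V'$. Suppose that $\dim V'\cap\langle e_1,\dots,e_j\rangle$ jumps at some $j<s$ but not at $j+1$. Then a root subgroup on which $\psi$ is nontrivial acts trivially on the fibre, and $f$ vanishes there. The remaining $U_s$-orbits are those of the points $g\varpi$. Each has $q^{n_1s_2}$ points, and the stabilizer acts on the fibre through $U_{s_1}\times U_{s_2}$.

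By~\eqref{BZ} and~\eqref{leib} we can form tensor products of elements of $E$. At the point $g\varpi$ the vector $e_1$ lies in $V'$ if $s_2=0$, and is the first basis vector of $V/V'$ otherwise. So two such products have a direct description. On the fibre over $V'$,
\begin{equation}\label{LR}
\begin{aligned}
(1\otimes F)(v)&=1\otimes F(v\bmod V'),\\
(F\otimes\oz)(v)&=F(v)\otimes1\ \text{ if }v\in V',\text{ and }0\text{ otherwise.}
\end{aligned}
\end{equation}
These are the left and right inductions of~\cite[5.3]{FGT}, at the level of operators.

\subsection{The rook basis}\label{rook}
For cuspidal $\rho$ we have $D\rho=\rho\oplus\BC\sw_\rho$. Hence
\begin{equation}\label{DI}
DI(\bi)=\bigoplus_S\sW(\bi\setminus S)\otimes I(\bi_S).
\end{equation}
Here $S$ runs through the sets of positions in $\bi$, and $\bi_S$, $\bi\setminus S$ are the two subwords. The Whittaker line $\sW(\bj)\subset I(\bj)$ has a unit vector $\sw_\bj$, given by~\eqref{leib}.

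Let us describe the action of $T_j$. By associativity we may assume that there are two letters.

(i) If both positions lie in $S$, it acts by $T_j$ on $I(\bi_S)$.

(ii) If only $j+1$ lies in $S$, it takes $\sw\otimes y$ to $y\otimes\sw$. Indeed, the first vector is $\delta_{\sw\otimes y}$. Its image is supported on the open cell and has the value $\bv^{-dd'}y\otimes\sw$ at $\dot s_j^{-1}=\varpi$.

(iii) If neither lies in $S$, it acts by $T_j$ on the Whittaker line. For equal letters, $H$ acts there by $-\bv_\rho^{-1}$. Indeed, by (ii) both constituents of $\rho\times\rho$ have the derivative $\rho$, so the generic one has the larger dimension; and $\tr H=0$.

In particular,~\eqref{DI} is compatible with exchanges of distinct letters. So we may regard $S$ as a family of subsets $S_\rho\subset\{1,\dots,\bd_\rho\}$.

Let $|\bd|=|\bd'|=n$, and put $E(\bd,\bd')=E(I(\bd),I(\bd'))$. Write $\bd=\bp+\bd^0$ and $\bd'=\bp+\bd'^0$, where $\bp=\min(\bd,\bd')$. Let $\omega:\sW(\bd^0)\to\sW(\bd'^0)$ match the unit vectors of the preferred words. For any $\bk$ it gives an isometry $1\otimes\omega:\sW(\bk+\bd^0)\to\sW(\bk+\bd'^0)$.

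Let $w=(w_\rho)$ be a family of rook placements on boards of sizes $\bd'_\rho\times\bd_\rho$. Let $S$ and $S'$ be the occupied columns and rows. Let $y$ be the family of permutations obtained by deleting the empty ones. Define $[w]\in E(\bd,\bd')$ to be $(1\otimes\omega)\otimes H_y$ from the summand $S$ to the summand $S'$, and zero on the other summands. Put $|w|=\sum\deg\rho\cdot\rk w_\rho$. Let $\CR^*=\bigotimes_\rho\CR^*_{\bd'_\rho,\bd_\rho}$, the factor $\rho$ being taken over the field with $\bv_\rho^2$ elements.

\begin{prop}\label{iota}
Over each $\BF_{q^r}$, the map $\iota:\epsilon_w\mapsto\bv^{|w|}[w]$ is an isomorphism of bimodules from $\BC\otimes\CR^*$ to $E(\bd,\bd')$. Moreover, $\|\iota\xi\|^2=\Pi_n\|\xi\|^2$.
\end{prop}

\begin{proof}
The $[w]$ form an orthogonal basis, by~\eqref{BZ} and~\eqref{DI}. The rules (i)--(iii) give~\eqref{action} for the left action, and their adjoints give it for the right action. By~\eqref{BZ}, $\|[w]\|^2=\Pi_n\prod(\bv_\rho^2-1)^{-\rk w_\rho}$. Now compare with~\eqref{epsnorm}.
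\end{proof}

\subsection{Duality}
For $F\in E(I(\bi),I(\bj))$ and $T\in\Hom_G(I(\bi),I(\bj))$ define the kernels
$$k_F(g,v)=\bv^{-n(n+3)/2}\langle F(v)g\delta_\bi,\delta_\bj\rangle,\qquad
k_T(g)=\bv^{-n(n+1)/2}\langle Tg\delta_\bi,\delta_\bj\rangle .$$
They determine $F$ and $T$. We call an operator \emph{geometric} if its kernel lies in $\CK$.

Let $G\times G$ act on $X$ by $(h_1,h_2)(g,v)=(h_1gh_2^{-1},h_1v)$. By Frobenius reciprocity, kernels are characterized by three properties. They are invariant under the unipotent radical of $P_\bj\times P_\bi$, they lie in the block $\varrho_\bj^*\boxtimes\varrho_\bi$ of its Levi subgroup, and they are Whittaker vectors for that Levi subgroup. By Lemmas~\ref{weights}c) and~\ref{blocks}, the constituents of a kernel are again kernels. So the bar acts on geometric operators, by $k_{\bar F}=\overline{k_F}$.

\begin{lem}\label{dual}
a) If $F$ and $T$ are geometric, so are $FT$ and $TF$, and the bar respects these products. The same holds for a product of two intertwiners.

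b) The operations $F\mapsto1_\rho\otimes F$ and $F\mapsto\bv_\rho F\otimes\oz$, which add one letter $\rho$, preserve geometric operators and commute with the bar.

c) $T_j$ is geometric, and $\bar T_j=T_j^{-1}$.

d) $\omega\in E(\bd^0,\bd'^0)$ is geometric, and $\bar\omega=\omega$.
\end{lem}

\begin{proof}
a) Let $T:I(\bi')\to I(\bi)$. Expanding in an orthonormal basis of $I(\bi)$, we get
$$\langle F(v)Tg\delta_{\bi'},\delta_\bj\rangle=\sum_{h\in G/P_\bi}\sum_i
\langle F(v)h\delta_{y_i},\delta_\bj\rangle\,\langle Th^{-1}g\delta_{\bi'},\delta_{y_i}\rangle .$$
Up to normalization, the inner sum is a function $\Lambda(z_1)$ on $X\times G$ with $\Lambda(z_2)=k_F\boxtimes k_T$. The outer sum is descent to $X\times^{P_\bi}G$, followed by a projective direct image. Now apply Lemmas~\ref{contr} and~\ref{weights}a). The powers of $\bv$ match, because $\dim P_\bi-\nu=n(n+1)/2$, with $\nu$ as in Lemma~\ref{contr}. The other products are treated in the same way.

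b) Apply Lemma~\ref{contr} to the matrix coefficients of $\rho$ on $\GL_d$. Since $\bv^{-d^2}\tr\rho$ is a simple germ, the identity intertwiner $1_\rho$ is geometric and bar invariant. By~\eqref{LR}, the kernel of $1_\rho\otimes F$ is supported on $P\times V$ for a maximal parabolic subgroup $P$. There it is the normalized pullback of $k_{1_\rho}\boxtimes k_F$, of relative dimension $d(n-d)+d$. The kernel of $\bv_\rho F\otimes\oz$ is supported on $P\times V'$, where it is a normalized pullback of relative dimension $d(n-d)$.

c) The argument of b) also applies to adding a letter to an intertwiner. So we may assume that there are two letters $\rho,\rho'$, and we know that $\bar1=1$. The kernel of $T=T_1$ is supported on the open double coset, where it is a normalized pullback of $k_{1_\rho}\boxtimes k_{1_{\rho'}}$. So $T$ is geometric, and the kernel of $\bar T-T$ vanishes on that coset. If $\rho\ne\rho'$, this forces $\bar T=T$. If $\rho=\rho'$, then $\bar H=H+c$ for a scalar $c$. By a), $\bar H^2=1-(\bv_\rho-\bv_\rho^{-1})\bar H$. Comparing coefficients of $H$ gives $c=\bv_\rho^{-1}-\bv_\rho$.

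d) We may assume that $n=|\bd^0|>0$. Let $\bi,\bj$ be the preferred words. The vector $\sw_\bi$ is a power of $\bv$ times $\sum_{u\in U_n}\psi(u)^{-1}u\varpi\delta_\bi$, for a permutation matrix $\varpi$. So by~\eqref{unfold}, $k_\omega$ is a sum of products of values of $\psi$ and of the kernels of the two identity intertwiners. Hence it lies in $\CK(X)$.

As $E(\bd^0,\bd'^0)$ is a line, $k_\omega$ has a single constituent $f$, and $k_\omega=cf$ with $c\in\CA$. The functional $k_F\mapsto\langle F(e_1)\sw_\bi,\sw_\bj\rangle$ is a sum over $U_n\times U_n$. It takes $f$ into $\CA$ and $k_\omega$ to $1$. Thus $c$ is a unit, so $c\in\bv^j\CA_0$ for some $j$. Finally, the $G$-average of the projector onto $\delta_\bi$ is the scalar $1/\dim I(\bi)$. This gives
$$\|k_\omega\|^2=q^{-n(n+3)/2}\,\frac{|G|\,\Pi_n}{\dim I(\bi)\dim I(\bj)}\to1,$$
whence $j=0$.
\end{proof}

\begin{prop}\label{iotabar}
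The map $\iota$ takes the $\CA$-module $\CR^*$ to geometric operators, and it commutes with the bar.
\end{prop}

\begin{proof}
By Lemma~\ref{dual}a),c), the assertion does not depend on the choice of words, and it suffices to check it on generators of the bimodule. By the definition of $[w]$,
$$\iota\Bigl(\bigotimes_\rho\mu_{\bk_\rho}\Bigr)=\bv^{|\bk|}\,1\otimes\omega\otimes\oz
\quad\text{on}\quad I(\bp-\bk)\times I(\bd^0)\times I(\bk).$$
The right hand side is geometric and bar invariant by Lemma~\ref{dual}b),d). Now use Lemma~\ref{gen}.
\end{proof}

\section{Frobenius traces in twisted mirabolic character sheaves}

\subsection{Twisted mirabolic character sheaves}
Let $B\subset G$ be a Borel subgroup. Let $M$ be a simple perverse sheaf on $X$ over $\overline{\BF}_q$, equivariant under $B\times B$ with respect to a Kummer sheaf whose restriction to the diagonal is $\chi$. Then $\chi\boxtimes M$ descends to $G\times^BX$. Let $\Char M$ be its direct image to $X$. The simple perverse constituents of the complexes $\Char M$ are the \emph{$\chi$-twisted mirabolic character sheaves}.

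The group $B\times B$ has finitely many orbits on $X$~\cite{T}. So $M$ is defined and pure over some finite field, and the character sheaves are shifted summands of $\Char M$. By (V), a character sheaf determines its twist. Thus we lose no Frobenius stable sheaf by assuming that $\chi$ is defined over $\Fq$.

For $\chi=1$ this is the definition of~\cite[5.2]{FGT}, up to the automorphism $(g,v)\mapsto(g,gv)$, which fixes every equivariant sheaf. Equivariance under dilations is then automatic, since scalars act on $X$ by dilating $v$.

\subsection{Standard functions}
Give $\Theta$ the arrows $\rho\chi\to\rho$. It becomes a union of cycles, and the degree is constant on each of them. For a block $\bd$ we apply section~\ref{Quiv} to each cycle, over the field with $\bv_\rho^2$ elements, and take products. This defines $\cX,\cG,\CM_\bd,Z_a,w_a,p_\eta,\bH,\Psi$ and $P_{ab}$. In particular, $P_{ab}$ is the product over the cycles of the polynomials of~\ref{poly}, evaluated at $\bv_\rho$. Dimensions are counted over $\Fq$. The bimodule $\CR^*$ of~\ref{horo} is the one of~\ref{rook} for $\bd'=\chi\bd$, that is, for $\bd'_{\rho\chi}=\bd_\rho$.

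Identify the spaces of $\rho$ and $\rho\chi$ so that the Whittaker vectors match. Define $\bA:I(\bi)\to I(\chi\bi)$ by $\bA f(g)=\chi(g)^{-1}f(g)$. Then $h\bA=\chi(h)\bA h$ and $T_j\bA=\chi(-1)^{dd'}\bA T_j$. So $\bA$ matches the generators $H_j$ of the two Hecke algebras, and it depends on the word only up to sign. We use the preferred word.

For $F\in E(\bd,\chi\bd)$ put
$$\Tr F(g,v)=\bv^{-n^2-n}\tr\bigl(\bA^{-1}F(v)g,\ I(\bd)\bigr).$$
This function satisfies~\eqref{equiv}. For $a=(\bm,\eta)\in\CM_\bd$ we define the \emph{standard function}
\begin{equation}\label{Delta}
\Delta_a=\bv^{|w_a|}\Tr(p_\eta[w_a]).
\end{equation}
It is written out as a character sum in~\ref{sums}.

\begin{thm}\label{main}
Let $q$ be any prime power, and $\chi$ any character of $\Fq^\times$.

a) The Frobenius stable $\chi$-twisted mirabolic character sheaves on $\GL_n\times V$ are indexed by $\bigsqcup_{|\bd|=n}\CM_\bd$. The sheaf $\CF_b$ has a Weil structure, pure of weight $0$, such that the trace functions $t_b$ on $X(\Fq)$ satisfy
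\begin{equation}\label{formula}
\Delta_a=\sum_{b\in\CM_\bd}P_{ab}(\sqrt q)\,t_b,\qquad a\in\CM_\bd .
\end{equation}

b) The $\Delta_a$ form an orthogonal basis of the space of functions satisfying~\eqref{equiv}, and
$$\|\Delta_a\|^2=\frac{|G|}{q^{\dim G}}\cdot\frac{|\cG|}{q^{\dim\cG}}\cdot\frac{q^{\dim Z_a}}{|Z_a|}.$$
Consequently the $t_b$ form a basis of this space as well.
\end{thm}

We prove the theorem in~\ref{proof}, after two preparatory steps.

\subsection{The isometry}
\begin{prop}\label{Xi}
There is an $\CA'$-linear map $\Xi:\bH^*\to\CK'(X)$ such that $\Xi(\xi\circ\Psi)=\Tr\iota\xi$ for $\xi\in\CR^*$. It commutes with the bar and takes $\phi_a^*$ to $\Delta_a$. It multiplies inner products by $|G||\cG|q^{-\dim G-\dim\cG}$.
\end{prop}

\begin{proof}
We have
$$\tr(\bA^{-1}F(v)g)=\sum_{h\in G/P_\bi}\chi(h)\sum_i\langle F(h^{-1}v)h^{-1}gh\,\delta_{y_i},\delta_{y_i}\rangle .$$
The inner sum is $\Lambda(z_1)$, where $\Lambda(z_2)=\bv^{n(n+3)/2}k_F$. With $\nu$ as in Lemma~\ref{contr}, we have $n(n+3)/2+\nu+\dim G/P_\bi=n^2+n$. So by Lemmas~\ref{contr} and~\ref{weights}a), $\Tr$ takes geometric operators to $\CK(X)$ and commutes with the bar.

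For any operator $Q$ on $I=I(\bd)$ and any orthonormal basis $(h_i)$ of $\End_GI$,
$$\sum_g|\tr(Qg)|^2=|G|\sum_i\tr(h_iQh_i^*Q^*).$$
Indeed, the right hand side does not depend on the basis, and for normalized matrix units the identity is Schur orthogonality. Take the basis $H_y/\sqrt{\dim I}$. By Proposition~\ref{iota},
$$\|\Tr\iota\xi\|^2=q^{-n^2-n}|G|\prod_\rho(\bv_\rho^2-1)^{\bd_\rho}\,\langle\Omega\xi,\xi\rangle .$$
By Proposition~\ref{quiver}c), this equals $|G||\cG|q^{-\dim G-\dim\cG}\|\xi\circ\Psi\|^2$. So $\Tr\iota\xi$ depends only on $\xi\circ\Psi$. By Proposition~\ref{quiver}a), $\Xi$ is defined on all of $\bH^*$, and $\Xi\phi_a^*=\Delta_a$. It commutes with the bar by Propositions~\ref{quiver}b) and~\ref{iotabar}.
\end{proof}

\subsection{Integrality}
\begin{prop}\label{int}
For every $a$ we have $\Delta_a\in\CK(X)$.
\end{prop}

\begin{proof}
If $\eta$ is empty, this follows from Proposition~\ref{iotabar}. The difficulty is that $p_\eta$ has denominators.

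Suppose next that $\bm$ is empty and $\bd=m\mathbf c$, where $\mathbf c$ is the indicator of one cycle, of length $e$. Then $\Delta_\eta:=\Delta_a$ is supported on $v=0$, where it equals $\bv^{-n^2}\tr(\bA^{-1}p_\eta g)$. The stratum $Z_a$ is open, so $\phi_a^*$ and $\Delta_\eta$ are bar invariant. The irreducible $\pi\simeq\pi\chi$ in the block are indexed by the partitions of $m$. Hence the orthogonal functions $\Delta_\eta$ form a basis of the functions on $G$ which lie in the block and satisfy~\eqref{equiv}.

Let $f$ be a constituent of one of them. By Lemmas~\ref{weights}c) and~\ref{blocks}, $f=\sum c_\eta\Delta_\eta$. We claim that $c_\eta\in\CA$.

For a partition $\mu$ of $m$, let $LN$ be the standard parabolic subgroup with blocks of sizes $|\mu_j\mathbf c|$. Let $\varepsilon_\mu$ be the product of three idempotents in the group algebra: that of $N$, that of the block $(\mu_j\mathbf c)_j$ of $L$, and that of $(U_L,\psi)$. Put $\lambda_\mu(f)=\sum_g\varepsilon_\mu(g)f(g)$.

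If $f\in\CK(G)$ lies in the block $\bd$, then $\lambda_\mu(f)\in\CA$. Indeed, the $N$-average of $f$ restricts to an element of $\CK(L)$ with finitely many block components. By Lemma~\ref{blocks} these have no common constituent, so each of them lies in $\CK(L)$.

By the Mackey formula, $\varepsilon_\mu I(\bd)$ is the $\CH_m^{\otimes e}$-module $M_\mu^{\otimes e}$. Here $M_\mu$ is induced from the character $H_j\mapsto-\bv_\rho^{-1}$ of the Young subalgebra of $\mu$. The generating line is $\bigotimes\sW(\mu_j\mathbf c)$, placed at the base coset. The operator $\bA^{-1}$ permutes the $e$ Hecke algebras cyclically, and acts on the generating line by a scalar $\alpha_\mu=\pm\prod\alpha_{(\mu_j)}$. Therefore
$$\bv^{n^2}\lambda_\mu(\Delta_\eta)=\alpha_\mu\dim p_\eta M_\mu=\alpha_\mu K_{\eta\mu},$$
where $K_{\eta\mu}$ is the Kostka number.

The scalar $\alpha_{(m)}$ is the value of $\lambda_{(m)}$ on the function $\tr(\bA^{-1}g)$. This function lies in $\CK(G)$, because $\oz$ is geometric. So $\alpha_{(m)}\in\CA$, and it is a unit since $|\alpha_{(m)}|=1$. Hence all the $\alpha_\mu$ are units. The Kostka matrix is unitriangular, and the claim follows.

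The $c_\eta$ are bar invariant, and $\sum|c_\eta|^2\to1$. As in Lemma~\ref{weights}b), $f$ is a unit multiple of a single $\Delta_\eta$. The $\Delta_\eta$ are linearly independent and lie in the span of their constituents. So each of them arises in this way, and lies in $\CK(G)$.

In general, $I(\bd)$ is induced from $I(\dim\bm)$ and from one factor $I(m\mathbf c)$ for each cycle. The operator $p_\eta[w_a]$ is the tensor product of $[w_{(\bm,\emptyset)}]$ and the operators $p_{\eta(\mathbf c)}\oz$. Let $P$ be the corresponding parabolic subgroup, and $V'$ the first step of its flag. By~\eqref{LR} and the formula for an induced trace,
\begin{equation}\label{ind}
\Delta_a(x)=\pm\bv^{-2\dim G/P}\sum_{h\in G/P}\chi(h)
\Bigl(\Delta_{(\bm,\emptyset)}\boxtimes\mathop{\boxtimes}_{\mathbf c}\Delta_{\eta(\mathbf c)}\Bigr)(h^{-1}x).
\end{equation}
Here the product is pulled back to $P\times V'$ and extended by zero. The sign comes from changing the word in $\bA$. The right hand side lies in $\CK(X)$.
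\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}
We take blocks with respect to $1\times G$. A function in the block $\bd$ has a unique expression $\sum_\pi\tr(F_\pi(v)\pi(g))$. It satisfies~\eqref{equiv} iff $F_\pi\in E(\pi,\pi\chi)$ for all $\pi$. Every $\pi$ in the block embeds into $I(\bd)$. So over each $\BF_{q^r}$ the map $\Tr$ is onto the space of such functions. Now b) follows from Propositions~\ref{iota} and~\ref{Xi}.

Let $(C_b^*)$ be the basis of $\bH^*$ dual to $(C_b)$, and put $t_b=\Xi(C_b^*)$. Since $\phi_a^*=\sum_bP_{ab}C_b^*$, these germs satisfy~\eqref{formula}. They are bar invariant by Proposition~\ref{Xi}. Inverting the matrix $(P_{ab})$, we get
$$t_b\in\Delta_b+\sum_a\bv^{-1}\BZ[\bv^{-1}]\Delta_a .$$
So $t_b\in\CK(X)$ by Proposition~\ref{int}, and $\langle t_b,t_{b'}\rangle\to\delta_{bb'}$ by b). By Lemma~\ref{weights}b), the $t_b$ are the simple germs of pairwise nonisomorphic sheaves $\CF_b$. Taking $r=1$ gives~\eqref{formula} over $\Fq$ itself.

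The sheaf $\CF_b$ is $(G,\chi)$-equivariant by Lemma~\ref{weights}c). By Lemma~\ref{blocks}, it occurs in $\CI_\theta*\CF_b$. This complex is $\Char$ of the $(1\times B,\theta)$-average of $\CF_b$. So $\CF_b$ is a character sheaf.

Conversely, let $\CF$ be a Frobenius stable character sheaf, and give it a Weil structure of weight $0$. As in the proof of Lemma~\ref{blocks}, $\CI_{\theta'}*\CF=0$ for all $\theta'$ outside one Weyl group orbit. The germ $t$ of $\CF$ is nonzero. So this orbit is Frobenius stable, and $t$ lies in the corresponding block $\bd$. For each $r$, the function $t$ is then a linear combination of the $t_b$, $b\in\CM_\bd$. Since $\|t\|\to1$, the products $\langle t,t_b\rangle$ cannot all tend to $0$. Hence $\CF\simeq\CF_b$ for some $b$.\qed

\begin{cor}\label{conj}
Over $\overline{\BF}_q$, Conjecture~1 of~\cite{FGT} holds: every untwisted mirabolic character sheaf has the form $\CG*\overline\BQ_l*\CG'$, where $\CG$ and $\CG'$ are character sheaves on general linear groups.
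\end{cor}

\begin{proof}
Choose $q$ so that the given sheaf is Frobenius stable. By~\cite[5.4]{FGT}, the trace functions of sheaves of the stated form already give a basis of the invariant functions. By Theorem~\ref{main}, there is no room for another sheaf.
\end{proof}

\subsection{Character sums}\label{sums}
By~\eqref{ind}, every standard function is induced from the twisted characters $\Delta_\eta$ and from some $\Delta_{(\bm,\emptyset)}$. Let us write out the latter, for $\bm\ne\emptyset$.

Let $\bi$ list the vertices of the Jordan basis of $\bm$, in the order of~\ref{strata}. Let $s$ be the total degree of the letters of height $1$, and $\bk$ the content of the remaining letters. Let $\varpi$ (resp.\ $\varpi'$) move the letters at the bottoms (resp.\ tops) of the chains to the front, in reverse order. Let $\bv^c$ and $\bv^{c'}$ be the corresponding factors in the iterated formula~\eqref{leib}. The function $J_\bi(g)=\langle g\delta_\bi,\delta_\bi\rangle$ is supported on $P_\bi$. There it is the product, over the diagonal blocks, of the Bessel functions $|U_d|^{-1}\sum_{u\in U_d}\psi(u)^{-1}\tr\rho(gu)$.

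We write the identity of $I(\bk)$ as a multiple of the average of the projector onto $\delta_\bk$, and apply~\eqref{unfold}. This gives
\begin{multline*}
\Delta_{(\bm,\emptyset)}(g,v)=\gamma\,\bv^{c+c'-n^2-s}\,\frac{\dim I(\bk)}{|\GL_{n-s}|\,|U_s|^2}\\
\times\sum_{h\in G,\ he_1=v}\ \sum_{u\in U_s}\chi(h)\,\psi(u)^{-1}J_\bi(\varpi^{-1}h^{-1}ghu\varpi').
\end{multline*}
The constant $\gamma$ has absolute value $1$. Up to sign, it is the product of the scalars by which exchanges of distinct letters act on Whittaker lines when the words are put in the order used in $1\otimes\omega$.

For example, let $n=2$ and $\chi\ne1$, and let $\bd$ be twice the trivial character. Then $\cX$ is a point, and the block contains one character sheaf. Put $p(x)=\det(x-g)$. For a cyclic vector $v$, we parametrize $h$ by the first column of $h^{-1}gh$ and obtain
$$t(g,v)=\pm q^{-4}\,\chi(\det(v,gv))\sum_{y\ne0}\chi(y)\psi(y)\sum_{xp(x)\ne0}\chi\bigl(x/p(x)\bigr).$$
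If $\chi$ is quadratic and $g$ is regular semisimple, the last sum is minus the trace of Frobenius on $H^1$ of the elliptic curve $y^2=x\det(x-g)$. So in the twisted case the character sums in~\eqref{formula} cannot be replaced by polynomials in $\sqrt q$ and roots of unity.

\begin{thebibliography}{BZSV}

\bibitem[AH]{AH} P.~Achar, A.~Henderson, \emph{Orbit closures in the enhanced nilpotent cone}, Adv. Math. {\bf 219} (2008).

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque {\bf 100} (1982).

\bibitem[BZSV]{BZSV} D.~Ben-Zvi, Y.~Sakellaridis, A.~Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.

\bibitem[BBM]{BBM} R.~Bezrukavnikov, A.~Braverman, I.~Mirkovi\'c, \emph{Some results about geometric Whittaker model}, Adv. Math. {\bf 186} (2004).

\bibitem[BFO]{BFO} R.~Bezrukavnikov, M.~Finkelberg, V.~Ostrik, \emph{Character $D$-modules via Drinfeld center of Harish-Chandra bimodules}, Invent. Math. {\bf 188} (2012).

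\bibitem[BFT]{BFT} A.~Braverman, M.~Finkelberg, R.~Travkin, \emph{Relative Langlands duality and Koszul duality}, arXiv:2604.14085.

\bibitem[FG1]{FG1} M.~Finkelberg, V.~Ginzburg, \emph{Cherednik algebras for algebraic curves}, Progr. Math. {\bf 284} (2010).

\bibitem[FG2]{FG2} M.~Finkelberg, V.~Ginzburg, \emph{On mirabolic $D$-modules}, Int. Math. Res. Not. (2010); arXiv:0803.0578.

\bibitem[FGT]{FGT} M.~Finkelberg, V.~Ginzburg, R.~Travkin, \emph{Mirabolic affine Grassmannian and character sheaves}, Selecta Math. {\bf 14} (2009), 607--628.

\bibitem[FGT2]{FGT2} M.~Finkelberg, V.~Ginzburg, R.~Travkin, \emph{Lagrangian subvarieties of hyperspherical varieties}, arXiv:2310.19770.

\bibitem[Gr]{Gr} J.~A.~Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. {\bf 80} (1955).

\bibitem[HL]{HL} R.~Howlett, G.~Lehrer, \emph{Induced cuspidal representations and generalised Hecke rings}, Invent. Math. {\bf 58} (1980).

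\bibitem[JS]{JS} A.~Joyal, R.~Street, \emph{The category of representations of the general linear groups over a finite field}, J. Algebra {\bf 176} (1995).

\bibitem[K]{K} N.~Katz, \emph{Moments, monodromy, and perversity}, Ann. of Math. Stud. {\bf 159} (2005).

\bibitem[L1]{L1} G.~Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. {\bf 42} (1981).

\bibitem[L2]{L2} G.~Lusztig, \emph{Character sheaves I--V}, Adv. Math. {\bf 56, 57, 59, 61} (1985--86).

\bibitem[L3]{L3} G.~Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. {\bf 3} (1990).

\bibitem[L4]{L4} G.~Lusztig, \emph{Introduction to quantum groups}, Progr. Math. {\bf 110} (1993).

\bibitem[SS]{SS} T.~Shoji, K.~Sorlin, \emph{Exotic symmetric space over a finite field, III}, Transform. Groups {\bf 19} (2014).

\bibitem[So]{So} L.~Solomon, \emph{The Bruhat decomposition, Tits system and Iwahori ring for the monoid of matrices over a finite field}, Geom. Dedicata {\bf 36} (1990).

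\bibitem[T]{T} R.~Travkin, \emph{Mirabolic Robinson--Schensted--Knuth correspondence}, Selecta Math. {\bf 14} (2009).

\bibitem[V]{V} E.~Vasserot, \emph{Induced and simple modules of double affine Hecke algebras}, Duke Math. J. {\bf 126} (2005).

\bibitem[Z]{Z} A.~Zelevinsky, \emph{Representations of finite classical groups}, Lecture Notes in Math. {\bf 869} (1981).

\end{thebibliography}

\end{document}
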